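\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

\title[Holomorphic factorization for Kleinian groups]
{Holomorphic factorization of determinants of Laplacians for convex cocompact Kleinian groups}
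\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F40, 30F60, 57Q10, 58J52}
\keywords{holomorphic factorization, Laplacian, Kleinian group, Reidemeister torsion, renormalized volume}

\begin{abstract}
Let $\Ga$ be any torsion-free, non-elementary, convex cocompact Kleinian group with ordinary set $\Omega\neq\emptyset$, and let $\Delta_n$, $n\geq2$, be the Laplacian on $n$-differentials on $\Ga\bk\Omega$. We prove that $\det\Delta_n/\det\langle\phi_k,\phi_l\rangle$, for any basis $\phi_k$ of $\ker\Delta_n$, is an exponential of the renormalized volume times $\abs{\tau(n)F(n)}^2$. Here $F(n)$ is a product over closed geodesics and $\tau(n)$ is a Reidemeister torsion of $\Ga\bk\hp^3$. The constant in the formula is determined, and depends only on $n$ and the genera of the boundary components. This extends the theorems of McIntyre--Takhtajan for Schottky groups and of McIntyre--Teo for quasi-Fuchsian groups.
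\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g>1$ with its hyperbolic metric, and let $n\geq2$. The determinant of the Laplacian on $n$-differentials is a value of the Selberg zeta function \cite{DP,Sar}:
\begin{equation}\label{DP}
\det\Delta_n=c_{g,n}Z_X(n),\qquad
Z_X(n)=\prod_{\{\g\}}\prod_{m=0}^\infty\bigl(1-\lambda(\g)^{n+m}\bigr).
\end{equation}
The product is over the primitive conjugacy classes of a Fuchsian group uniformizing $X$, the numbers $\lambda(\g)$ are their multipliers, and $c_{g,n}$ is explicit. The same product can be formed for other Kleinian groups $\Ga$, and is then called $F(n)$. One may ask what becomes of \eqref{DP} when $X$ is uniformized by such a group.

Two cases are known. For Schottky groups, McIntyre and Takhtajan \cite{MT}, extending work of Zograf for $n=1$, proved that
\begin{equation}\label{known}
\frac{\det\Delta_n}{\det N_n}
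=\mathrm{const}\cdot\abs{P\,F(n)}^2\exp\left(-\frac{6n^2-6n+1}{12\pi}S\right).
\end{equation}
Here $N_n$ is the Gram matrix of a particular basis of holomorphic $n$-differentials, $S$ is the classical Liouville action, and $P$ is a polynomial in the multipliers of two generators. The constant was later determined by Ichikawa \cite{Ich}. For quasi-Fuchsian groups, McIntyre and Teo \cite{McT} proved \eqref{known} with $P=1$, using what they call Bers dual bases. Their proof continues \eqref{DP} away from the Fuchsian locus by a reflection principle. The deformation space of a general Kleinian group has no such locus.

Both results have a three-dimensional reading, since $S$ is, up to a constant, $-4$ times the renormalized volume $V$ of $M=\Ga\bk\hp^3$ \cite{TT,KS}. Guided by this, Park \cite{Pa1,Pa2} related $F(n)$, the volume and the Reidemeister torsion of closed and of cusped hyperbolic $3$-manifolds; see also M\"uller \cite{Mu2}. In \cite{Pa1} he proposed the convex cocompact case as a further problem.

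In this paper we treat every torsion-free, non-elementary, convex cocompact group with nonempty ordinary set. If $X=\Ga\bk\Omega$ has components of genera $g_i$, we show that
\begin{equation}\label{intro}
\frac{\det\Delta_n(X)}{\det N_n}
=\Bigl(\prod_ic_{g_i,n}\Bigr)\abs{\tau(n)F(n)}^2\exp\left(\frac{6n^2-6n+1}{3\pi}V\right)
\end{equation}
for every $n\geq2$ and every basis of holomorphic $n$-differentials. The new factor $\tau(n)$ is the Reidemeister torsion of $M$ with coefficients in the polynomials of degree at most $2n-2$. It has modulus $1$ for Bers dual bases, and it accounts for the polynomial $P$ in the Schottky case. No assumption is made on the topology of $M$. The boundary may be compressible, and $\Omega$ may have infinitely many components, none of them invariant.

Variational methods leave an unknown constant on each deformation space, so we argue differently. We truncate $M$ at height $R$, double it, and apply the Cheeger--M\"uller theorem. As $R\to\infty$, the double acquires on the order of $e^{2R}$ small eigenvalues. We show that, up to $o(1)$, their contribution and that of the seam depend only on the Riemann surface $X$. Comparison with Fuchsian groups then gives \eqref{intro}, including the constant. The use of a degenerating double to compute torsion is borrowed from work on cusps by Albin, Rochon and Sher \cite{ARS} and by M\"uller and Rochon \cite{MR}; the estimates needed here are different. A regularized analytic torsion of convex cocompact manifolds is studied in a recent preprint of Lee \cite{Lee}. We have seen only excerpts of it, and do not use it.

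Section \ref{prelim} contains the background material. The functions $F(n)$ and $\tau(n)$ are discussed in Sections \ref{Fsec} and \ref{tausec}, and the double in Sections \ref{double} and \ref{compare}. The precise statement of \eqref{intro} and its proof are in Section \ref{main}.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq2$ is an integer and $j=n-1$. The letters $C$ and $c$ denote positive constants which may depend on $n$ and on the groups under discussion, but never on the parameters $R$, $T$, $t$, $L$.

\subsection{Convex cocompact groups and $n$-differentials}
By a \emph{convex cocompact group} we always mean a torsion-free, non-elementary, discrete subgroup $\Ga$ of $G=\mathrm{PSL}(2,\C)$ such that $\Omega\ne\emptyset$ and $\widehat M=\Ga\bk(\hp^3\cup\Omega)$ is compact. The boundary $X=\Ga\bk\Omega$ is a finite union of compact Riemann surfaces $X_i$ of genera $g_i>1$. Each $\g\neq1$ in $\Ga$ is conjugate in $G$ to $z\mapsto\lambda(\g)z$ with $0<\abs{\lambda(\g)}<1$. The exponent of convergence $\delta$ of $\Ga$ is less than $2$ \cite{Sul}.

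Let $\rho\abs{\ud z}^2$ be the metric of curvature $-1$ on $X$, and let $\ud^2z$ be Euclidean area. Differentials $\phi\,\ud z^m\ud\bar z^l$ carry the inner product $\int_X\phi\ov\psi\rho^{1-m-l}\ud^2z$. On $m$-differentials we put $\dbar=\pa_{\bar z}$, $\pa=\rho^m\pa_z\rho^{-m}$ and $\Delta_m=\dbar^*\dbar$. All determinants of Laplacians are zeta-regularized, with zero eigenvalues omitted. The space $A_n=\ker\Delta_n$ of holomorphic $n$-differentials has dimension
\[
d=(2n-1)\sum_i(g_i-1).
\]
The \emph{period matrix} of a basis $\phi_1,\dots,\phi_d$ is $(N_n)_{kl}=\langle\phi_k,\phi_l\rangle$.

\subsection{The flat bundle of polynomials}\label{bundle}
(See \cite{MM,MP}.) Let $\Pi$ be the space of polynomials $p(\zeta)$ of degree at most $2j$, with the action $(\g p)(\g\zeta)=p(\zeta)\g'(\zeta)^j$ of $G$. It has an invariant symmetric bilinear form $B$, which we normalize by
\begin{equation}\label{B}
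B\bigl(p,(\zeta-z)^{2j}\bigr)=2^{2n-3}p(z).
\end{equation}
Let $E=\Ga\bk(\hp^3\times\Pi)$. This is a flat bundle on $M$, and it extends to $\widehat M$. For $x\in\hp^3$, let $h_x$ be the Hermitian metric on $\Pi$ which is invariant under the stabilizer of $x$ and for which $B:\Pi\to\Pi^*$ is an isometry. This defines a metric $h$ on $E$. We write $\square_p=\ud^*\ud+\ud\ud^*$ for the Laplacian on $E$-valued $p$-forms. The antilinear Hodge operator $\star$, defined by $\langle\alpha,\beta\rangle=\int B(\alpha\wedge\star\beta)$, is an isometry intertwining $\square_p$ and $\square_{3-p}$.

Write $\ud=\nabla+\Theta$, with $\nabla$ unitary and $\Theta$ Hermitian. In an orthonormal coframe $\Theta=\sum e^a\wedge J_a$, where $J_1,J_2,J_3$ are the Hermitian spin $j$ matrices. The Matsushima--Murakami formula gives $\square_p\geq\Theta^*\Theta+\Theta\Theta^*$ on compactly supported forms. On sections, $\Theta^*\Theta=j(j+1)$. On $1$-forms, $\Theta^*\Theta$ equals $j^2$, $1$ and $(j+1)^2$ on the summands of spin $j+1$, $j$ and $j-1$. Hence on $L^2(M)$,
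\begin{equation}\label{gap}
\square_0\geq2,\qquad\square_p\geq1\quad\text{for all }p.
\end{equation}
In particular, a closed $L^2$ form $\beta$ on $M$ has the primitive $\ud^*\square^{-1}\beta$, which is locally of Sobolev class $H^1$ and has norm at most $\norm\beta$.

\subsection{The ends and the renormalized volume}\label{ends}
(See \cite{Eps,KS,BBB}.) Let $f$ be a universal covering map from the upper half plane $\hp_+$ to a component of $\Omega$. The Schwarzian derivatives of these maps define a holomorphic quadratic differential $q$ on $X$. Let $\Phi(z)\in G$ have the same $2$-jet as $f$ at $z$. Let $x_0(z,t)\in\hp^3$ be the point on the geodesic from $\bar z$ to $z$ at signed distance $t$ from the plane spanned by $\R$.

For $r$ large, the Epstein map $(z,t)\mapsto\Phi(z)x_0(z,t)$ identifies $X\times[r,\infty)$ with a closed neighbourhood of infinity in $M$. In these coordinates the metric is
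\begin{equation}\label{metric}
g_q=\ud t^2+\rho\,\bigl|\cosh t\,\ud z-e^{-t}\rho^{-1}\bar q\,\ud\bar z\bigr|^2 .
\end{equation}
We take $r>0$ so large that $g_q$ is uniformly equivalent to $\ud t^2+e^{2t}\rho\abs{\ud z}^2$. We put $t=r$ on the rest of $M$, and $M_R=\{t\leq R\}$. The volume form of $g_q$ is $(\cosh^2t-e^{-2t}\rho^{-2}\abs q^2)\rho\,\ud^2z\,\ud t$, so the limit
\begin{equation}\label{V}
V=\lim_{R\to\infty}\Bigl(\Vol M_R-\mathrm{Area}(X)\int_0^R\cosh^2t\,\ud t\Bigr)
\end{equation}
exists. It is the \emph{renormalized volume}, normalized to vanish for Fuchsian groups.

Over the ends we write sections of $E$ as $v=\Phi(z)\sum_{k=0}^{2j}v_kp_k$, where
\[
p_k=(\zeta-z)^k\Bigl(\frac{\zeta-\bar z}{z-\bar z}\Bigr)^{2j-k}.
\]
The component $v_k$ is a $(k-j)$-differential on $X$ depending on $t$. The component $v_0$ is the value of the polynomial $v$ at $f(z)$, regarded as a $(-j)$-differential. The $p_k$ are the weight vectors of the subgroup fixing $z$ and $\bar z$, so
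\begin{equation}\label{herm}
\abs v_h^2=\sum_kb_k(e^{2t}\rho)^{j-k}\abs{v_k}^2,
\end{equation}
with constants $b_k>0$ depending only on $n$. The form $\Phi^{-1}\ud\Phi$ is $\frac12q\,\ud z$ times the vector field $(\zeta-z)^2\pa_\zeta$, which sends $p_k$ to $(2j-k)p_{k+1}$. Moreover
\[
\pa_zp_k=-kp_{k-1}-(k-j)(\pa_z\log\rho)p_k,\qquad
\pa_{\bar z}p_k=-\tfrac14(2j-k)\rho\,p_{k+1}.
\]
With $v_{-1}=v_{2j+1}=0$, the flat connection is therefore
\begin{equation}\label{conn}
\begin{split}
(\ud_qv)_k=\pa_tv_k\,\ud t
&+\bigl(\pa v_k-(k+1)v_{k+1}+\tfrac12(2j-k+1)q\,v_{k-1}\bigr)\ud z\\
&+\bigl(\dbar v_k-\tfrac14(2j-k+1)\rho\,v_{k-1}\bigr)\ud\bar z .
\end{split}
\end{equation}
Thus the Hermitian bundle over the ends depends only on $X$. The tensors $g_q-g_0$ and $\ud_q-\ud_0$ are $O(e^{-2t})$, together with all their covariant derivatives.

For $z\in X$, let $D_z$ be the disc about $z$ whose radius is a third of the injectivity radius of $X$. By \eqref{metric}, there is $t_1\geq 2r+8$ such that
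\begin{equation}\label{box}
\text{the ball of radius }L\leq t/2\text{ about }(z,t)\text{ lies in }D_z\times[t-L,\infty)\text{ if }t\geq t_1 .
\end{equation}
In particular the injectivity radius of $M$ at such a point is at least $t/2$.

\subsection{Reidemeister torsion and the Cheeger--M\"uller theorem}
(See \cite{Mi1,Mi2,Por,Mu1}.) Let $W$ be a compact triangulated manifold with a flat bundle $E$ with fibre $\Pi$ and holonomy in $G$. A $B$-orthonormal basis of $\Pi$ gives bases $\mathbf c_p$ of the cochain groups $C^p(W,E)$. Let $\mathbf h_p$ be cocycles representing a basis of $H^p(W,E)$, and let $\mathbf a_p$ be $p$-cochains whose coboundaries form a basis of $\ud C^p$. The torsion
\[
\tau(W;\mathbf h)=\prod_p\det[\ud\mathbf a_{p-1},\mathbf h_p,\mathbf a_p/\mathbf c_p]^{(-1)^{p+1}}
\]
is well defined up to sign, and is unchanged by subdivisions and collapses. The torsion of a pair is defined in the same way. We use three properties.
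\begin{itemize}
\item[\textbf{RT1}] If the cohomology sequence of a pair $(W,W_0)$ breaks up into isomorphisms taking bases to bases, then $\tau(W)=\pm\tau(W_0)\tau(W,W_0)$.
\item[\textbf{RT2}] If $W$ is oriented of dimension $m$, then $\tau(W,\pa W)=\pm\tau(W)^{(-1)^{m+1}}$ for Poincar\'e dual bases. In particular, for a closed surface with cohomology only in degree $1$, we have $\abs{\tau(W;\xi)}^2=\abs{\det\int_WB(\xi_k\wedge\xi_l)}$.
\item[\textbf{RT3}] (M\"uller \cite{Mu1}.) Let $W$ be a closed oriented Riemannian $3$-manifold, and give $E$ a Hermitian metric for which $B:E\to E^*$ is an isometry. If $\mathbf h$ consists of orthonormal bases of harmonic forms, then
\[
\log\abs{\tau(W;\mathbf h)}^2=\cT(W):=\sum_p(-1)^{p+1}p\log\det\square_p .
\]
\end{itemize}

\subsection{Heat kernels}\label{heat}
(See \cite{CGT} and \cite[Chapter 2]{BGV}.) We consider non-negative self-adjoint operators of Laplace type on complete $3$-manifolds with \emph{bounded geometry}. This means that the injectivity radius is bounded below, and that the curvatures and the coefficients are bounded with all derivatives. The constants below depend only on these bounds. Let $K_u(x,y)$ be the heat kernel at time $u$.
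\begin{itemize}
\item[\textbf{HK1}] Suppose two such operators agree on a ball of radius $L\geq1$ about $x$. Then for all $u>0$ their kernels $K_u(x,\cdot)$ differ from a common section supported in the ball by at most $Ce^{-L^2/(Cu)}$, in both the sup norm and the $L^2$ norm.
\item[\textbf{HK2}] Suppose the operator acts in a fixed $L^2$ space and depends smoothly on a parameter $\sigma$, with the bounds holding also for $\sigma$-derivatives. Then for $i\leq2$ and $u\leq1$,
\begin{gather*}
\abs{\pa_\sigma^iK_u(x,y)}\leq Cu^{-3/2}e^{-\mathrm{dist}(x,y)^2/(Cu)},\\
\bigl|\pa_\sigma^i\bigl(\tr K_u(x,x)-a_0u^{-3/2}-a_1u^{-1/2}\bigr)\bigr|\leq Cu^{1/2},
\end{gather*}
where $\pa_\sigma^ia_0$ and $\pa_\sigma^ia_1$ are bounded. For $u\geq1$, $\abs{\pa^i_\sigma K_u(x,x)}\leq Cu^2$.
\end{itemize}
Property HK1 is the usual consequence of finite propagation speed. The small time part of HK2 is the parametrix construction with a parameter. The large time part follows from it on writing the heat operator as a product of at most $3u$ heat operators with times in $[\frac14,1]$. Each factor is a contraction, and its $\sigma$-derivatives are bounded by Schur's test.

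For $T\geq1$ we define, by a Hadamard finite part, the density
\[
\cL_T(x)=\sum_p(-1)^pp\,\fp\int_0^T\tr e^{-u\square_p}(x,x)\frac{\ud u}u .
\]
On a closed manifold $W$, let $\kappa_{p,1}\leq\kappa_{p,2}\leq\cdots$ be the positive eigenvalues of $\square_p$, and let $E_1(y)=\int_y^\infty e^{-u}\ud u/u$. Splitting the Mellin transform at $u=T$ gives
\begin{equation}\label{split}
\cT(W)=\int_W\cL_T+\sum_p(-1)^pp\Bigl(\sum_kE_1(T\kappa_{p,k})-(\log T+\g_{\mathrm E})\dim\ker\square_p\Bigr),
\end{equation}
where $\g_{\mathrm E}$ is Euler's constant.

\section{The function $F(n)$}\label{Fsec}

For a convex cocompact group $\Ga$, put
\[
F(n)=\prod_{\{\g\}}\prod_{m=0}^\infty\bigl(1-\lambda(\g)^{n+m}\bigr),
\]
with one factor $\{\g\}$ for each primitive conjugacy class. All closed geodesics lie in the compact convex core. So, for a fixed $o\in\hp^3$, every nontrivial class has a representative with $\mathrm{dist}(o,\g o)\leq-\log\abs{\lambda(\g)}+C$. Hence $\sum\abs{\lambda(\g)}^a$ converges for $a>\delta$, and the product converges absolutely. For a Fuchsian group it is the Selberg zeta value in \eqref{DP}.

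The next lemma is the computation made for closed manifolds in \cite{Mu2}. Let $\epsilon_T$ be the constant value of $\cL_T$ on $\hp^3$.

\begin{lemma}\label{trace}
On $M$ we have $\abs{\cL_T-\epsilon_T}\leq CTe^{-t^2/(CT)}$ wherever $t\geq t_1$. As $T\to\infty$,
\[
\epsilon_T\to-\frac{6n^2-6n+1}{3\pi},\qquad\int_M(\cL_T-\epsilon_T)\to-\log\abs{F(n)}^2 .
\]
\end{lemma}

\begin{proof}
The estimate follows from HK1 and \eqref{box}. Let $k_u$ be the function on $G$ given by the sum of the traces of the heat kernels of $\square_p$ on $\hp^3$, with weights $(-1)^pp$. Then $\cL_T-\epsilon_T$ at the point $g\cdot o$ is $\int_0^T\sum_{\g\neq1}k_u(g^{-1}\g g)\,\ud u/u$. The kernels have Gaussian decay, orbits grow at most exponentially, and the injectivity radius is at least $t/2$ for large $t$. So this expression is absolutely integrable over $M$, and unfolds into orbital integrals.

Let $\widehat k_u(m,\nu)$, $m\in\mathbb Z$, $\nu\in\R$, be the trace of $k_u$ in the unitary principal series. By Kuga's lemma, every $\square_p$ acts there by the scalar $\nu^2+1-m^2+2j(j+1)$. By Frobenius reciprocity, the weighted multiplicity is the coefficient of $y^m$ in the $\mathrm{SO}(2)$-character of $\sum(-1)^pp\,\Lambda^p\C^3\otimes\Pi$. This character is
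\[
(y-2+y^{-1})(y^{-j}+\dots+y^j)=y^n+y^{-n}-y^j-y^{-j}.
\]
Thus $\widehat k_u(\pm n,\nu)=e^{-u(\nu^2+j^2)}$ and $\widehat k_u(\pm j,\nu)=-e^{-u(\nu^2+n^2)}$, and $\widehat k_u$ vanishes for other $m$.

The Plancherel formula $k_u(1)=(2\pi)^{-2}\sum_m\int_\R\widehat k_u(m,\nu)(\nu^2+m^2)\,\ud\nu$ gives
\[
k_u(1)=2(4\pi u)^{-3/2}\bigl((1+2n^2u)e^{-j^2u}-(1+2j^2u)e^{-n^2u}\bigr).
\]
Therefore
\[
\lim_{T\to\infty}\epsilon_T=\frac{(j^3-3n^2j)-(n^3-3j^2n)}{3\pi}=-\frac{6n^2-6n+1}{3\pi}.
\]
Now let $\g=\g_0^l$ with $\g_0$ primitive and $l\geq1$, and write $\lambda=\lambda(\g)=e^{-\ell+i\theta}$. As in the Selberg trace formula, the class of $\g$ contributes
\[
\frac\ell l\,\frac{\abs\lambda}{\abs{1-\lambda}^2}\sum_m\frac{e^{im\theta}}{2\pi}\int_\R\widehat k_u(m,\nu)e^{i\nu\ell}\,\ud\nu .
\]
We integrate against $\ud u/u$, using $\int_0^\infty(4\pi u)^{-1/2}e^{-\ell^2/(4u)-a^2u}\,\ud u/u=e^{-a\ell}/\ell$. The result is
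\[
\frac2l\,\frac{\abs\lambda^n\cos n\theta-\abs\lambda^{n+1}\cos j\theta}{\abs{1-\lambda}^2}
=\frac2l\re\frac{\lambda^n}{1-\lambda}.
\]
The integral of the absolute value is $O(\abs\lambda^n)$, so we may sum over $\g_0$ and $l$ and let $T\to\infty$. The sum is $-\log\abs{F(n)}^2$.
\end{proof}

\section{The Bers isomorphism and the function $\tau(n)$}\label{tausec}

\subsection{The Bers isomorphism}
Let $\xi\in H^1(M,E)=H^1(\Ga,\Pi)$. Its restriction to $X$ is represented by a closed equivariant $\Pi$-valued $1$-form $\alpha$ on $\Omega$. Let $\mu_\alpha(z)$ be the coefficient of $\ud\bar z$ in $\alpha$, evaluated at $\zeta=z$. In the notation of Section \ref{ends}, it is the coefficient of $\ud\bar z$ in the component $\alpha_0$. Since $\mu_{\ud v}=\dbar v_0$, the pairing
\[
(\xi,\phi)=\int_X\mu_\alpha\phi\,\ud^2z,\qquad\phi\in A_n,
\]
is well defined. By \eqref{B},
\begin{equation}\label{cup}
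\int_XB\bigl(\phi(z)(\zeta-z)^{2j}\ud z\wedge\alpha\bigr)=-4^ji\,(\xi,\phi).
\end{equation}
Let $\norm\xi$ be the norm of the functional $(\xi,\cdot)$ on $A_n$. By Hodge theory on $X$, it is the minimum of $\norm{\mu_\alpha}$ over all representatives $\alpha$.

The following fact is well known; compare \cite{Be2,MP}. We include the short proof.

\begin{lemma}\label{bers}
The pairing identifies $H^1(M,E)$ with $A_n^*$, and $H^p(M,E)=0$ for $p\neq1$.
\end{lemma}

\begin{proof}
Suppose $(\xi,\cdot)=0$. Choose $v_0$ with $\dbar v_0=\mu_\alpha$. By \eqref{conn}, we can then choose $v_1,\dots,v_{2j}$ in turn so that the components $0,\dots,2j-1$ of $\alpha-\ud v$ have no $\ud z$ part. Let $w_k\,\ud\bar z$ be the $\ud\bar z$ part of the $k$th component, so that $w_0=0$. For $k<2j$, closedness gives
\[
(k+1)w_{k+1}=\pa w_k+\tfrac12(2j-k+1)q\,w_{k-1},
\]
so all $w_k$ vanish. Thus $\xi$ has a representative on $M$ which, for large $t$, is independent of $t$ and has only a component of index $2j$. By \eqref{herm} it is square integrable, so $\xi=0$ by \eqref{gap}. Hence $\dim H^1\leq d$.

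An invariant polynomial is a holomorphic $(-j)$-differential on $X$, so $H^0=0$. Also $H^3=0$, since $M$ is open. Finally $\dim H^1-\dim H^2=-(2n-1)\chi(X)/2=d$, and the lemma follows.
\end{proof}

Given a basis $\phi_1,\dots,\phi_d$ of $A_n$, let $\xi_1,\dots,\xi_d$ be the dual basis of $H^1(M,E)$, and define
\[
\tau(n)=\tau(\widehat M;\xi_1,\dots,\xi_d).
\]
A change of the basis $\phi_k$ with determinant $a$ divides $\tau(n)$ by $a$. Hence $\abs{\tau(n)}^2\det N_n$ depends only on $\Ga$ and $n$.

\subsection{Holomorphic dependence}
Let $\Ga^\varepsilon=w_\varepsilon\Ga w_\varepsilon^{-1}$ be a holomorphic family of quasiconformal deformations. A basis \emph{varies holomorphically} if the functions $\phi_k^\varepsilon(z)$ are jointly holomorphic in $\varepsilon$ and $z$.

\begin{lemma}\label{hol}
For a holomorphically varying basis, $F(n)$ and $\tau(n)^2$ are nowhere vanishing holomorphic functions of $\varepsilon$.
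\end{lemma}

\begin{proof}
The multipliers are holomorphic in $\varepsilon$. A $K$-quasiconformal conjugation changes $\log\abs{\lambda(\g)}$ by a factor of at most $K$. Since $\delta<2$, the product $F(n)$ converges locally uniformly.

Locally in $\varepsilon$ we may fix a triangulation of $\widehat M$. The coboundary maps are holomorphic in $\varepsilon$, and have constant rank by Lemma \ref{bers}. So there is a holomorphic family of cocycles giving a basis of $H^1$, and its torsion is holomorphic. It remains to see that its pairing with $\phi_k^\varepsilon$ is holomorphic. By \eqref{cup}, this pairing is a constant times a simplicial cup product on $X$ with the cocycle obtained by integrating $\phi_k^\varepsilon(z)(\zeta-z)^{2j}\ud z$ along edges. If the edges are transported by $w_\varepsilon$, their endpoints move holomorphically, so these integrals are holomorphic.
\end{proof}

\subsection{Bers dual bases}
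Let $\Ga$ be quasi-Fuchsian, with $\Omega=\Omega_+\sqcup\Omega_-$ and $X=X_+\sqcup X_-$. Following \cite{McT}, bases $\phi_k^\pm$ of the holomorphic $n$-differentials on $X_\pm$ are \emph{Bers dual} if
\begin{equation}\label{kernel}
\frac{4^j(2n-1)}\pi\sum_{\g\in\Ga}\frac{\g'(z)^n}{(\g z-w)^{2n}}=\sum_k\phi_k^+(z)\phi_k^-(w),
\qquad z\in\Omega_+,\ w\in\Omega_- .
\end{equation}
Such bases exist. For Fuchsian $\Ga$ they satisfy $\det N_n=1$, by the reproducing formula; see \cite{Be1} and \cite[Section 5]{McT}.

\begin{lemma}\label{dual}
For Bers dual bases, $\abs{\tau(n)}=1$. Consequently $\abs{\tau(n)}^2\det N_n=1$ for every cocompact Fuchsian group.
\end{lemma}

\begin{proof}
Let $\xi_k^\pm$ be the basis dual to $\phi_k^\pm$. We may assume $\infty\in\Omega_+$. Fix $k$, and choose a smooth $(-j,1)$-differential $\mu$ on $X_-$ with $\int_{X_-}\mu\phi_l^-\,\ud^2z=\delta_{kl}$. Choose distinct limit points $z_1,\dots,z_{2n-1}$, and form the Bers potential
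\[
U(z)=\frac1\pi\int_{\Omega_-}\frac{\mu(w)}{z-w}\prod_{i=1}^{2n-1}\frac{z-z_i}{w-z_i}\,\ud^2w .
\]
Then $\dbar U$ is $\mu$ on $\Omega_-$ and $0$ on $\Omega_+$, and $\g\mapsto\g U-U$ is a cocycle with values in $\Pi$ \cite{Be2}. The restriction of its class to $X$ is represented by
\[
\alpha=\ud\sum_{m=0}^{2j}\frac{\pa_z^mU(z)}{m!}(\zeta-z)^m .
\]
Since $\mu_\alpha=\dbar U$, this class is $\xi_k^-$. On $\Omega_+$, differentiation under the integral and \eqref{kernel} give
\[
\alpha=\frac{U^{(2n-1)}(z)}{(2j)!}(\zeta-z)^{2j}\ud z=-4^{-j}\phi_k^+(z)(\zeta-z)^{2j}\ud z .
\]
By \eqref{cup}, $\int_{X_+}B(\xi_k^-\wedge\xi_l^+)=i\delta_{kl}$ and $\int_{X_+}B(\xi_k^-\wedge\xi_l^-)=0$. So the matrix of the cup product on $X_+$ has determinant of modulus $1$. Since $\widehat M$ collapses onto $X_+$, the lemma follows from RT2.
\end{proof}

\section{The doubled manifold}\label{double}

From now on $M$ may be a finite disjoint union of manifolds $\Ga\bk\hp^3$. The quantities $F(n)$, $\tau(n)$ and $\det N_n$ are multiplicative over components, and $V$ is additive.

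\subsection{Construction and torsion}
Fix a smooth even function $\varphi\geq0$ on $\R$ with $\abs{\varphi'}\leq1$ and $\varphi(y)=\abs y$ for $\abs y\geq1$. For large $R$, let $Y_R$ be the double of $M_R$. It consists of two \emph{caps}, which are copies of $M_r$, and the \emph{neck} $X\times[r,2R-r]$, with coordinates $(z,s)$. Put
\[
t=t(s)=R-\varphi(s-R)
\]
on the neck, and $t=r$ on the caps. The map $(z,s)\mapsto(z,t(s))$ extends to a smooth folding map $\pi:Y_R\to M$, by which we pull back $E$ and $h$. On the neck, the connection is \eqref{conn} with $\pa_sv_k\,\ud s$ in place of $\pa_tv_k\,\ud t$. As Riemannian metric we take \eqref{metric} with $\ud s^2$ in place of $\ud t^2$.

Outside the band $\abs{s-R}<1$, the manifold $Y_R$ consists of two isometric copies of $M_{R-1}$. It has bounded geometry, uniformly in $R$. The reflection $s\mapsto2R-s$ preserves all these structures and reverses orientation. Put
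\[
w_R=2b_0\int_r^{2R-r}e^{2jt(s)}\,\ud s .
\]

\begin{lemma}\label{CM}
As $R\to\infty$, we have $\frac12\cT(Y_R)+d\log w_R\to\log\bigl(\abs{\tau(n)}^2\det N_n\bigr)$. The kernels of $\square_0,\dots,\square_3$ on $Y_R$ have dimensions $0,d,d,0$.
\end{lemma}

\begin{proof}
By Lemma \ref{bers}, excision and duality, $H^*(Y_R,M_R)$ is concentrated in degree $2$. The restriction $H^1(Y_R)\to H^1(M_R)$ is split by $\pi^*$. So the sequence of the pair reduces to isomorphisms $H^1(Y_R)\simeq H^1(M_R)$ and $H^2(Y_R,M_R)\simeq H^2(Y_R)$.

Take an orthonormal basis of harmonic $1$-forms on $Y_R$. Its cohomology classes are $\pi^*\eta_k$ for a basis $\eta_k$ of $H^1(M,E)$. Applying $\star$ gives an orthonormal basis of harmonic $2$-forms, which is Poincar\'e dual to it. By RT1--RT3,
\[
\tfrac12\cT(Y_R)=\log\abs{\tau(\widehat M;\eta)}^2=\log\abs{\tau(n)}^2-\log\det G_R,
\]
where $G_R$ is the Gram matrix of the harmonic representatives of the classes $\pi^*\xi_k$. The Gram determinant of the $\xi_k$ for the norm of $A_n^*$ is $1/\det N_n$. It therefore suffices to show, for each $\xi\neq0$, that the least value of $\norm\alpha^2$ over representatives $\alpha$ of $\pi^*\xi$ is asymptotic to $w_R\norm\xi^2$.

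On each slice $X\times\{s\}$, the form $\alpha$ represents the restriction of $\xi$ to $X$. Keeping only the $\ud\bar z$ part of $\alpha_0$ and using \eqref{herm}, we get
\[
\norm\alpha^2\geq2b_0\norm\xi^2\int_r^{2R-r}(1-Ce^{-2t})e^{2jt}\,\ud s .
\]
Conversely, choose a representative on $X$ with $\norm{\mu_\alpha}=\norm\xi$. Subtracting $\ud v$, where $v$ has only the component $v_1$, we can make $\alpha_0=\mu_\alpha\,\ud\bar z$. Take a representative of $\xi$ on $M$ equal to this form for $t\geq r+1$, and pull it back by $\pi$. By \eqref{herm}, its squared norm is $w_R\norm\xi^2+O(Re^{(2j-2)R})$. Since $w_R\geq ce^{2jR}$, the two bounds prove the claim.
\end{proof}

\subsection{An estimate on slices}
Let $\norm\cdot_t$ be the $L^2$ norm of differentials on $X$ for the metric $e^{2t}\rho\abs{\ud z}^2$. By \eqref{metric} and \eqref{herm}, it is uniformly equivalent to the $L^2$ norm on the slice at height $t$. Let $\ud_X$ be the part of \eqref{conn} tangent to $X$.

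\begin{lemma}\label{slice}\mbox{}
\begin{itemize}
\item[(i)] For $t\geq r$, we have $\norm{\dbar v_0}_t+\sum_{k\geq1}\norm{v_k}_t\leq C\norm{\ud_Xv}_t$.
\item[(ii)] For $v\in C_c^\infty(M,E)$, we have $\int_{t\geq R}\abs v^2\leq C\int_{t\geq R}\abs{\ud v}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=\norm{\ud_Xv}_t$. Integration by parts gives
\begin{equation}\label{BK}
\norm{\pa v_k}_t^2=\norm{\dbar v_k}_t^2+\tfrac12(k-j)e^{-2t}\norm{v_k}_t^2 .
\end{equation}
Multiplication by $q$ or by $\rho$ has norm $O(e^{-2t})$. By \eqref{conn}, $\norm{\dbar v_0}_t\leq Ca$. Since $j>0$, \eqref{BK} then gives $\norm{\pa v_0}_t+e^{-t}\norm{v_0}_t\leq Ca$.

Suppose $\norm{\pa v_l}_t+e^{-t}\norm{v_l}_t\leq Ca$ for all $l\leq k$. The $\ud z$ part of $(\ud_Xv)_k$ gives $\norm{v_{k+1}}_t\leq Ca$. The $\ud\bar z$ part of $(\ud_Xv)_{k+1}$ gives $\norm{\dbar v_{k+1}}_t\leq Ca$. Then $\norm{\pa v_{k+1}}_t\leq Ca$ by \eqref{BK}. This proves (i) by induction.

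In (ii), the components with $k\geq1$ are controlled by (i). For the remaining one, $\norm{v_0}_t^2=e^{2nt}\norm{v_0}_0^2$. We apply Hardy's inequality
\[
\int_R^\infty e^{2nt}\abs{y(t)}^2\,\ud t\leq n^{-2}\int_R^\infty e^{2nt}\abs{y'(t)}^2\,\ud t,
\]
which holds whenever $y$ vanishes for large $t$.
\end{proof}

\subsection{Small eigenvalues}
Let $W$ be the band $\abs{s-R}\leq2$ in $Y_R$. Let $\chi_W$ be a fixed cutoff function of $s-R$, equal to $0$ for $\abs{s-R}\leq1$ and to $1$ outside $W$. The inequality \eqref{gap} applies to $\chi_Wv$ for every section $v$ on $Y_R$.

\begin{lemma}\label{count}
On $Y_R$ we have $\kappa_{0,k}\geq c\min(ke^{-2R},1)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Applying \eqref{gap} to $\chi_Wv$ gives $\norm v^2\leq C\norm{\ud v}^2+C\int_W\abs v^2$. Let $\tilde v_0$ be the average of $v_0$ over $\abs{s-R}\leq2$. Lemma \ref{slice}(i) and the Poincar\'e inequality in $s$ give
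\[
\norm v^2\leq C\norm{\ud v}^2+C\norm{\tilde v_0}_R^2,\qquad\norm{\dbar\tilde v_0}_R^2\leq C\norm{\ud v}^2 .
\]
The operator $\Delta_{-j}$ on $X$ has no kernel, so by Weyl's law its $k$th eigenvalue is at least $ck$. If $\tilde v_0$ is orthogonal to its first $k-1$ eigenfunctions, then $\norm{\tilde v_0}_R^2\leq Ck^{-1}e^{2R}\norm{\dbar\tilde v_0}_R^2$. Thus $\norm v^2\leq C(1+k^{-1}e^{2R})\norm{\ud v}^2$ on a subspace of codimension $k-1$. The lemma follows by the min-max principle.
\end{proof}

\begin{lemma}\label{coexact}
There is $c_0>0$, independent of $R$, such that every eigenvalue of $\square_1$ on coexact $1$-forms on $Y_R$ is at least $c_0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be such an eigenvalue. The map $\star\ud$ is a bijection of the coexact eigenspace, and it anticommutes with the reflection. So there is a coexact eigenform $\alpha\neq0$ invariant under the reflection. Then $\beta=\ud\alpha$ has no normal component along $s=R$.

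Identify the part $\{s\leq R+1\}$ of $Y_R$, including the first cap, with $M_{R+1}$, by using $s$ as the height in $M$. This preserves the flat connection and changes norms by bounded factors. Let $\chi$ be a cutoff function on $M$, equal to $1$ on $M_R$ and to $0$ outside $M_{R+1}$, with $\abs{\ud\chi}\leq C$. By Lemma \ref{slice}(ii), all $v\in C_c^\infty(M,E)$ satisfy
\[
\Bigl|\int_MB(v,\ud\chi\wedge\beta)\Bigr|\leq C\norm\beta\,\norm{\ud v}_{L^2(M\setminus M_R)} .
\]
By the Riesz representation theorem there is a $2$-form $\eta$ on $M$, vanishing on $M_R$, with $\norm\eta\leq C\norm\beta$ and $\ud\eta=\ud\chi\wedge\beta$ as distributions. The form $\chi\beta-\eta$ is closed and square integrable. By \eqref{gap} it has a primitive $\tilde\alpha$, locally of class $H^1$, with $\norm{\tilde\alpha}\leq C\norm\beta$.

On the half $Y^+=\{s\leq R\}$ of $Y_R$ we have $\ud\tilde\alpha=\beta$. Green's formula on $Y^+$ has no boundary term, because $\beta$ has no normal component. Hence
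\[
\tfrac12\norm\beta^2=\langle\ud\tilde\alpha,\beta\rangle_{Y^+}=\kappa\langle\tilde\alpha,\alpha\rangle_{Y^+}
\leq C\kappa\norm\beta\norm\alpha=C\kappa^{1/2}\norm\beta^2 .\qedhere
\]
\end{proof}

The next lemma is a weighted estimate of Agmon type. It says that low eigensections concentrate near the seam. Put $\omega=e^{4(R-t)/3}$.

\begin{lemma}\label{agmon}
Let $\mathcal E$ be the span of the eigensections of $\square_0$ on $Y_R$ with eigenvalues at most $1/9$. Then $\norm{\omega v}+\norm{\omega\,\ud v}\leq C\norm v$ for all $v\in\mathcal E$.
\end{lemma}

\begin{proof}
Let $\psi=\chi_W\omega$. This is a Lipschitz function with $\abs{\ud\psi}\leq\frac43\psi$ outside $W$, while $\omega$ and $\abs{\ud\psi}$ are bounded on $W$. Let $K$ be the maximum of $\norm{\psi v}$ over unit vectors $v\in\mathcal E$. Since $\square_0$ preserves $\mathcal E$, such vectors satisfy $\norm{\psi\square_0v}\leq K/9$. By \eqref{gap},
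\[
2\norm{\psi v}^2\leq\norm{\ud(\psi v)}^2=\re\langle\psi v,\psi\square_0v\rangle+\norm{\abs{\ud\psi}v}^2
\leq\tfrac19K^2+\tfrac{16}9K^2+C .
\]
Taking the maximum gives $K\leq C$. The same line then bounds $\norm{\ud(\psi v)}$, and hence $\norm{\psi\,\ud v}$. On $W$ we use $\omega\leq C$ and $\norm{\ud v}\leq\norm v$.
\end{proof}

\section{Comparison of two uniformizations}\label{compare}

In this section $M$ and $M'$ have the same conformal boundary $X$. Primes denote the objects belonging to $M'$. We use the same $r$ and $t_1$ for both, so that the necks of $Y_R$ and $Y_R'$ are the same manifold, with the same Hermitian bundle.

\subsection{Eigenvalues}
Put $m_{p,k}=\min(\kappa_{p,k},\kappa'_{p,k})$.

\begin{lemma}\label{match}
There is $c_1>0$ such that, for large $R$ and all $p$, $k$ with $m_{p,k}\leq c_1$,
\[
m_{p,k}\geq cke^{-2R},\qquad\abs{\kappa_{p,k}-\kappa'_{p,k}}\leq Ce^{-2R}m_{p,k}^{1/4}.
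\]
\end{lemma}

\begin{proof}
Take $c_1$ smaller than $1/9$, than $c_0/2$, and than the constant in Lemma \ref{count}, for both manifolds. First let $p=0$. The first inequality is then Lemma \ref{count}. By symmetry we may assume $\kappa=\kappa_{0,k}\leq\kappa'_{0,k}$.

Let $v$ be a unit vector in the span of the first $k$ eigensections on $Y_R$. Multiply it by a fixed cutoff function of $t$, equal to $0$ near the caps and to $1$ for $t\geq r+1$. Regard the result as a section $v'$ on $Y_R'$. The two metrics and the two connections differ by $O(e^{-2t})$, and $e^{-2t}\geq c$ wherever the cutoff is not $1$. Therefore
\begin{align*}
\norm{v'}^2&\geq1-C\int e^{-2t}\abs v^2,\\
\norm{\ud v'}^2&\leq\kappa+C\int e^{-2t}\abs{\ud v}(\abs{\ud v}+\abs v)+C\int e^{-4t}\abs v^2,
\end{align*}
where the left sides are computed on $Y_R'$ and the integrals on $Y_R$. Now $e^{-2t}=e^{-2R}\omega^{3/2}$ and $e^{-4t}\leq e^{-8R/3}\omega^2$. By Lemma \ref{agmon},
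\[
\norm{\omega^{1/2}\ud v}^2\leq\norm{\ud v}\,\norm{\omega\,\ud v}\leq C\kappa^{1/2}.
\]
Using Lemma \ref{agmon} again, we obtain
\[
\norm{v'}^2\geq1-Ce^{-2R},\qquad\norm{\ud v'}^2\leq\kappa+Ce^{-2R}\kappa^{1/4}+Ce^{-8R/3}.
\]
The last term is absorbed by the one before it, since $\kappa\geq ce^{-2R}$. The min-max principle gives $\kappa'_{0,k}\leq\kappa+Ce^{-2R}\kappa^{1/4}$.

By Lemma \ref{coexact}, the positive eigenvalues of $\square_1$ below $c_0$ are exactly those of $\square_0$, with multiplicity. So the case $p=1$ follows from the case $p=0$ when $R$ is large. The cases $p=2,3$ follow by applying $\star$.
\end{proof}

\subsection{Heat kernels on the neck}
Write $g_q=g_0(A\,\cdot,A\,\cdot)$ with $A$ positive and symmetric. The exterior powers of $A$ and the factor $(\det A)^{1/2}$ give a pointwise identification of $E$-valued forms which is unitary between the $L^2$ spaces of $g_q$ and $g_0$. We use it, and its analogue for $q'$, to write all kernels and densities on the neck relative to $g_0$. Let $H$ and $H'$ be the operators $e^{-\square_p/2}$ of $Y_R$ and $Y_R'$. Extended by zero, they act on a single $L^2$ space, taken over the union of the neck and the four caps.

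\begin{lemma}\label{local}
If $t_1$ is large enough, then for $x$ in the neck with $t=t(x)\geq t_1$, for $1\leq L\leq t/2$ and for $T\geq1$,
\begin{itemize}
\item[(i)] $\norm{(H-H')(x,\cdot)}_{L^2}\leq C\bigl(e^{-2(t-L)}+e^{-L^2/C}\bigr)$,
\item[(ii)] $\abs{\cL_T(x)-\cL_T'(x)}\leq CT^2\bigl(e^{-4(t-L)}+e^{-L^2/(CT)}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ lie over $z_0\in X$, and lift $z_0$ to $\hp_+$. With $q=0$, the formulas for the neck define a metric and a Hermitian bundle with connection on all of $\hp_+\times\R$. This model has bounded geometry, uniformly in $R$, and is invariant under the rotations of $\hp_+$ about $z_0$.

Let $\chi_1$ be a fixed radial cutoff function about $z_0$, equal to $1$ on $D_{z_0}$. Let $\chi_2$ be a fixed smooth function equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Put
\[
Q(z,s)=e^{2(t-L)}\chi_1(z)\,\chi_2\bigl(t(s)-t+L\bigr)\,q(z).
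\]
Substitute $\sigma Q$ for $q$ in the formulas for the metric and the connection on the model. The connection need not be flat, but $\ud^*\ud+\ud\ud^*$ is still a non-negative operator of Laplace type. The tensor $Q$ is compactly supported, and it is bounded in the model metric with all derivatives, uniformly in $x$, $L$ and $R$. So HK2 applies to this family for $\abs\sigma\leq\sigma_0$, with $\sigma_0$ and all constants uniform.

Take $\sigma=e^{-2(t-L)}$, which is at most $\sigma_0$ if $t_1$ is large. As in \eqref{box}, the ball of radius $L$ about $x$ lies in the region where both cutoffs equal $1$. On this ball the model therefore agrees with $Y_R$. By HK1, passing from $Y_R$ to the model produces the second error term in each of (i) and (ii). The same construction applies to $Y_R'$, and the two models coincide at $\sigma=0$. So (i) follows from the bound on $\pa_\sigma K_{1/2}$ in HK2.

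For (ii), HK2 gives $\abs{\pa_\sigma^2\cL_T(x)}\leq CT^2$. By Taylor's formula, it suffices to show that $\pa_\sigma\tr K_u(x,x)$ vanishes at $\sigma=0$ for each $u>0$. By Duhamel's formula, this derivative is a continuous real-linear functional of $Q\in C_c^\infty$. It is invariant under the rotations about $z_0$, so we may replace $Q$ by its average over them. In a disc coordinate $w$ centred at $z_0$, the holomorphic differential $q$ is a series in $w^m\ud w^2$, $m\geq0$. Each term has nonzero weight $m+2$, so the average is zero.
\end{proof}

\subsection{Analytic torsion}

\begin{lemma}\label{limit}
We have
\[
\lim_{R\to\infty}\tfrac12\bigl(\cT(Y_R)-\cT(Y_R')\bigr)
=-\frac{6n^2-6n+1}{3\pi}(V-V')-\log\frac{\abs{F(n)}^2}{\abs{F'(n)}^2}.
\]
\end{lemma}

\begin{proof}
We use \eqref{split} with $T=R^{3/4}$. The terms involving $\dim\ker\square_p$ cancel, by Lemma \ref{CM}.

\emph{The integrals.} On the region $t\geq R/2$ we apply Lemma \ref{local}(ii) with $L=t/4$. The slice at height $t$ has area $O(e^{2t})$. So the integrals of $\cL_T$ and $\cL'_T$ over this region differ by at most
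\[
CT^2\bigl(e^{-R/2}+e^{2R-R^{5/4}/C}\bigr)=o(1).
\]
The region $t\leq R/2$ of $Y_R$ consists of two copies of $M_{R/2}$. Balls of radius $R/4$ about its points are the same in $Y_R$ as in $M$. By HK1, we may replace $\cL_T$ by the density of $M$, with total error $O(Te^{R-R^{5/4}/C})$. By the estimate in Lemma \ref{trace}, the integral of $\cL_T-\epsilon_T$ over $M\setminus M_{R/2}$ is $o(1)$. So each copy of $M_{R/2}$ contributes
\[
\epsilon_T\Vol M_{R/2}-\log\abs{F(n)}^2+o(1).
\]
The same holds for $M'$, and $\Vol M_{R/2}-\Vol M'_{R/2}\to V-V'$ by \eqref{V}. By Lemma \ref{trace}, the integrals in \eqref{split} give exactly the stated limit.

\emph{The sums.} It remains to show that $\sum_k\abs{E_1(T\kappa_{p,k})-E_1(T\kappa'_{p,k})}\to0$ for each $p$. The derivative of $E_1(T\kappa)$ in $\kappa$ is $-e^{-T\kappa}/\kappa$. By Lemma \ref{match}, the terms with $m_{p,k}\leq c_1$ add up to at most
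\[
Ce^{-2R}\sum_{m_{p,k}\leq c_1}m_{p,k}^{-3/4}e^{-Tm_{p,k}}
\leq C\int_0^\infty y^{-3/4}e^{-Ty}\,\ud y\leq CT^{-1/4}.
\]
For the other terms, the mean value theorem in the variable $e^{-\kappa}$ gives
\[
\abs{E_1(T\kappa_{p,k})-E_1(T\kappa'_{p,k})}
\leq c_1^{-1}e^{-c_1(T-1)}\bigl|e^{-\kappa_{p,k}}-e^{-\kappa'_{p,k}}\bigr| .
\]
By the Lidskii--Mirsky inequality \cite{Sim}, the $\ell^1$ distance between the ordered eigenvalues of two non-negative trace class operators is at most the trace norm of their difference. The two Laplacians have kernels of equal dimension, so
\[
\sum_k\bigl|e^{-\kappa_{p,k}}-e^{-\kappa'_{p,k}}\bigr|\leq\norm{H^2-H'^2}_1 .
\]
Write $H^2-H'^2=H(H-H')+(H-H')H'$, and express each product as an integral of finite rank operators over the intermediate point $x$. The norms $\norm{H(x,\cdot)}_{L^2}$ and $\norm{H'(x,\cdot)}_{L^2}$ are uniformly bounded, and the region $t\leq t_1$ has bounded volume. Lemma \ref{local}(i) with $L=t^{2/3}$ then gives
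\[
\norm{H^2-H'^2}_1\leq C\int\norm{(H-H')(x,\cdot)}_{L^2}\,\ud x\leq CRe^{2R^{2/3}}.
\]
Since $T=R^{3/4}$, the product of this bound with $e^{-c_1(T-1)}$ tends to $0$.
\end{proof}

\section{Holomorphic factorization of determinants of Laplacians}\label{main}

We can now state and prove the main result.

\begin{theorem*}
Let $\Ga$ be a torsion-free, non-elementary, convex cocompact Kleinian group with ordinary set $\Omega\ne\emptyset$. Let $X_i$, of genus $g_i$, be the components of $\Ga\bk\Omega$. Then for every integer $n\geq2$ and every basis of the holomorphic $n$-differentials on $\Ga\bk\Omega$,
\[
\frac{\prod_i\det\Delta_n(X_i)}{\det N_n}
=\Bigl(\prod_ic_{g_i,n}\Bigr)\abs{\tau(n)F(n)}^2\exp\left(\frac{6n^2-6n+1}{3\pi}V\right).
\]
Here $N_n$ is the period matrix of the basis, $\tau(n)$ is the Reidemeister torsion of Section \ref{tausec}, $F(n)$ is the product of Section \ref{Fsec}, $V$ is the renormalized volume \eqref{V}, and $c_{g,n}$ is the constant in \eqref{DP}. If the basis varies holomorphically over the deformation space of $\Ga$, then $\tau(n)F(n)$ is, after a local choice of sign, holomorphic and nowhere zero.
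\end{theorem*}

For a finite disjoint union $M$ of convex cocompact manifolds, put
\[
I(M)=\abs{\tau(n)F(n)}^2\det N_n\,\exp\left(\frac{6n^2-6n+1}{3\pi}V\right).
\]
This number is independent of the basis, and multiplicative over components. The work of the last two sections is summed up in one statement.

\begin{lemma}\label{indep}
If $M$ and $M'$ have isomorphic conformal boundaries, then $I(M)=I(M')$.
\end{lemma}

\begin{proof}
The numbers $d$ and $w_R$ are the same for $M$ and $M'$. By Lemma \ref{CM}, the limit in Lemma \ref{limit} also equals
\[
\log\bigl(\abs{\tau(n)}^2\det N_n\bigr)-\log\bigl(\abs{\tau'(n)}^2\det N_n'\bigr).
\]
Equating the two expressions gives the lemma.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\ov\Ga$ be the complex conjugate group, and let $\ov M=\ov\Ga\bk\hp^3$. Its conformal boundary is the mirror image $\ov X$ of $X$. Use the basis $\ov{\phi_k(\bar z)}$ for $\ov\Ga$. Since the form $B$ is real, passing to $\ov\Ga$ conjugates $F(n)$, $\tau(n)$ and $N_n$, and it preserves $V$. Hence $I(\ov M)=I(M)$.

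Let $M_i$ be the quotient of $\hp^3$ by a Fuchsian group uniformizing $X_i$. Its conformal boundary is $X_i\sqcup\ov{X_i}$. For this manifold $V=0$ and $F(n)=Z_{X_i}(n)$, so $I(M_i)=Z_{X_i}(n)^2$ by Lemma \ref{dual}.

The manifolds $M\sqcup\ov M$ and $\bigsqcup_iM_i$ both have conformal boundary $X\sqcup\ov X$. Lemma \ref{indep} gives $I(M)^2=\prod_iZ_{X_i}(n)^2$, and therefore
\begin{equation}\label{final}
I(M)=\prod_iZ_{X_i}(n).
\end{equation}
Together with \eqref{DP}, this is the formula of the theorem. The last assertion is Lemma \ref{hol}.
\end{proof}

\begin{remark}
Let $\Ga$ be quasi-Fuchsian of genus $g$. The function $S+4V$ is constant on the quasi-Fuchsian space \cite{TT,KS}, and its value at Fuchsian groups is $8\pi(2g-2)$. For Bers dual bases, $\abs{\tau(n)}=1$ by Lemma \ref{dual}. The theorem then becomes the main theorem of \cite{McT}, with the same constant $c_{g,n}^2\exp\bigl((6n^2-6n+1)(4g-4)/3\bigr)$. This derivation does not use the local index theorem.
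\end{remark}

\begin{remark}
Let $\Ga$ be a Schottky group with free generators $\g_1,\dots,\g_g$ and multipliers $\lambda_1,\dots,\lambda_g$. Normalize it so that $\g_1\zeta=\lambda_1\zeta$ and $\g_2$ has attracting fixed point $1$. The handlebody $\widehat M$ collapses onto a wedge of circles, whose cochain complex is $\Pi\to\Pi^g$, $p\mapsto(\g_ip-p)_i$.

Let $\mathcal Z\subset\Pi^g$ consist of the tuples whose first entry is a multiple of $\zeta^j$ and whose second entry vanishes at $1$. Since $\g_1\zeta^k=\lambda_1^{j-k}\zeta^k$ and $(\g_2p)(1)=\lambda_2^jp(1)$, the map $\Pi\to\Pi^g/\mathcal Z$ is triangular and invertible. A fixed basis of $\mathcal Z$, suitably scaled, thus gives a basis of $H^1(M,E)$ for which
\[
\tau(n)=\pm\lambda_1^{-n(n-1)/2}(1-\lambda_1)^2\cdots(1-\lambda_1^{n-1})^2(1-\lambda_2^{n-1}).
\]
The power of $\lambda_1$ can be absorbed into one basis element. What remains is the polynomial $P$ of \cite{MT} which appears in \eqref{known}.
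\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} P. Albin, F. Rochon and D. Sher, \emph{Resolvent, heat kernel and torsion under degeneration to fibered cusps}, arXiv:1410.8406.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Be1} L. Bers, \emph{A non-standard integral equation with applications to quasiconformal mappings}, Acta Math. \textbf{116} (1966).

\bibitem{Be2} L. Bers, \emph{Inequalities for finitely generated Kleinian groups}, J. Analyse Math. \textbf{18} (1967).

\bibitem{BBB} M. Bridgeman, J. Brock and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. \textbf{168} (2019).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982).

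\bibitem{DP} E. D'Hoker and D. H. Phong, \emph{On determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. \textbf{104} (1986).

\bibitem{Eps} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic $3$-space}, preprint, 1984.

\bibitem{Ich} T. Ichikawa, \emph{Riemann--Roch isomorphism, Chern--Simons invariant and Liouville action}, arXiv:1411.3058.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic $3$-manifolds}, Comm. Math. Phys. \textbf{279} (2008).

\bibitem{Lee} H. Lee, \emph{Regularized Ray--Singer analytic torsion on odd dimensional convex-cocompact hyperbolic manifolds}, arXiv:2611.20716.

\bibitem{MM} Y. Matsushima and S. Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. \textbf{78} (1963).

\bibitem{MT} A. McIntyre and L. A. Takhtajan, \emph{Holomorphic factorization of determinants of Laplacians on Riemann surfaces and a higher genus generalization of Kronecker's first limit formula}, Geom. Funct. Anal. \textbf{16} (2006); arXiv:math/0410294.

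\bibitem{McT} A. McIntyre and L.-P. Teo, \emph{Holomorphic factorization of determinants of Laplacians using quasi-Fuchsian uniformization}, Lett. Math. Phys. \textbf{83} (2008); arXiv:math/0605605.

\bibitem{MP} P. Menal-Ferrer and J. Porti, \emph{Twisted cohomology for hyperbolic three manifolds}, Osaka J. Math. \textbf{49} (2012).

\bibitem{Mi1} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962).

\bibitem{Mi2} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966).

\bibitem{Mu1} W. M\"uller, \emph{Analytic torsion and R-torsion for unimodular representations}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem{Mu2} W. M\"uller, \emph{The asymptotics of the Ray--Singer analytic torsion of hyperbolic $3$-manifolds}, arXiv:1003.5168.

\bibitem{MR} W. M\"uller and F. Rochon, \emph{Analytic torsion and Reidemeister torsion of hyperbolic manifolds with cusps}, arXiv:1903.06199.

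\bibitem{Pa1} J. Park, \emph{Reidemeister torsion, complex volume, and Zograf infinite product}, Geom. Topol. \textbf{23} (2019); arXiv:1612.06480.

\bibitem{Pa2} J. Park, \emph{Reidemeister torsion, complex volume, and Zograf infinite product for hyperbolic $3$-manifolds with cusps}, arXiv:1712.08270.

\bibitem{Por} J. Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. \textbf{128} (1997).

\bibitem{Sar} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987).

\bibitem{Sim} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sul} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984).

\bibitem{TT} L. A. Takhtajan and L.-P. Teo, \emph{Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography}, Comm. Math. Phys. \textbf{239} (2003).

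\end{thebibliography}

\end{document}
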